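\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\SW}{\mathrm{SW}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\title[Gauge theory and Atiyah's axioms]{Gauge theory and Atiyah's axioms: exotic $K3$ surfaces, and a realization criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no finite-dimensional topological field theory, over any field, determines the Seiberg--Witten invariants of simply connected 4-manifolds. We exhibit one sequence of pairwise non-diffeomorphic, non-complex homotopy $K3$ surfaces on which every such theory eventually takes the same value as on a fixed elliptic surface. No unitarity, semisimplicity or extension to surfaces is assumed.

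We also show that the total Seiberg--Witten invariant is not the partition function of a complex field theory, whatever signs are chosen, and that the Euler characteristics of symplectic instanton homology are not those of its state spaces. Finally, we characterize partition functions of field theories by a growth condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Donaldson--Floer theory was one of the motivating examples for Atiyah's axioms \cite{Atiyah}, yet none of its versions satisfies them. The symplectic instanton homology $HSI$ of Manolescu and Woodward \cite{MW} is typical. Cazassus \cite{Caz} made it a functor on connected cobordisms carrying a base path and an $SO(3)$-bundle, and proposed this as a first step towards relative Donaldson polynomials. See also \cite{Wuebben} for a comparison of holomorphic triangle maps with instanton cobordism maps.

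One may hope that the decorations are an artefact, and that some finite-dimensional functor on plain oriented cobordisms carries the gauge-theoretic invariants of closed 4-manifolds. We show that there is no such functor.

\vspace{.3cm}
\paragraph{\underline{Exotic $K3$ surfaces}}
Let $f$ be an invariant of closed oriented smooth 4-manifolds, with values in a field $k$. Its \emph{toral rank} is the rank of the infinite matrix with entries $f(A\cup B)$, where $A$ and $B$ run over the connected 4-manifolds bounded by $T^3$ and $-T^3$.

If $f$ is the partition function of a field theory $Z$ with values in vector spaces or super vector spaces, its toral rank is at most $\dim Z(T^3)$. The same bound holds for theories defined only on connected cobordisms, and for non-compact theories such as those of \cite{CGHP}. If $Z$ is a functor only up to sign, as happens when homology orientations are involved, then $f^2$ has toral rank at most $(\dim Z(T^3))^2$.

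Let $E(2)_{p,q}$ denote the elliptic surface obtained from the $K3$ surface by logarithmic transformations of multiplicities $p$ and $q$.

\begin{theo}\label{th:main}
Let $p,q\geq 3$ be odd and coprime. There are closed smooth 4-manifolds $X_n$, $n\geq pq$, with the following properties.
\begin{enumerate}
\item Each $X_n$ is homeomorphic to the $K3$ surface, and has no complex structure compatible with its orientation.
\item The Seiberg--Witten invariants distinguish the $X_n$ from one another and from $E(2)_{p,q}$.
\item For every invariant $f$ of finite toral rank $r$, over any field,
\[ f(X_n)=f(E(2)_{p,q})\quad\text{for all sufficiently large } n. \]
In characteristic zero this holds as soon as $n^2\geq 2r$.
\end{enumerate}
\end{theo}

\begin{cor}
No finite-dimensional $(3+1)$-dimensional field theory determines the Seiberg--Witten invariants of homotopy $K3$ surfaces, or decides which of them are complex. In characteristic zero, a theory that distinguishes $X_n$ from $E(2)_{p,q}$ has $\dim Z(T^3)>n^2/2$.
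\end{cor}

The earlier obstructions that we know of restrict the theory. Unitary theories cannot distinguish $h$-cobordant simply connected 4-manifolds \cite{FKNSWW}, and semisimple theories see only stable diffeomorphism types \cite{Reutter,RSP}. These results leave room for non-semisimple theories, and this is one motivation for \cite{CGHP}. Theorem~\ref{th:main} has a weaker conclusion than they do, but it applies to every finite-dimensional theory.

The manifolds $X_n$ are variants of the non-complex homotopy $K3$ surfaces of Gompf and Mrowka \cite{GM}. The idea of defeating all field theories by the arithmetic of a mapping class group appears in Funar's work on torus bundles in dimension three \cite{Funar}. The algebraic fact that we use is an elementary instance of the rigidity of unipotent elements in arithmetic groups, compare \cite{LMR}.

\vspace{.3cm}
\paragraph{\underline{Numerical invariants}}
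One could ask for less, namely that a single number extracted from gauge theory be a partition function. Signs then have to be chosen, and they cannot be chosen well.

\begin{theo}\label{th:numbers}
Let $f$ be a complex-valued invariant of finite toral rank. There are an integer $N\geq1$ and \emph{even} polynomials $P,Q$ such that, for all $m\geq 1$,
\[ f(E(2)_{Nm})=P(m),\qquad f(S^1\times L(Nm,1))=Q(m). \]
Consequently, let $Z$ be a field theory with values in finite-dimensional complex super vector spaces.
\begin{enumerate}
\item On simply connected manifolds with $b^+>1$, the function $|Z(X)|$ is not a nonzero constant multiple of any of
\[ \Big|\sum_{\mathfrak s}\SW(X,\mathfrak s)\Big|,\qquad \sum_{\mathfrak s}\SW(X,\mathfrak s)^2,\qquad \#\{\text{basic classes of } X\}. \]
\item The superdimension of $Z(Y)$ is not equal to $\pm\chi(HSI(Y))$ for all lens spaces $Y$, whatever the signs. The same holds for $\widehat{HF}$.
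\end{enumerate}
\end{theo}

\paragraph{\underline{A realization criterion}}
Both theorems use only the rank of one gluing matrix. In a precise sense, ranks are the only obstruction. For an invariant $f$ of closed oriented $d$-manifolds and a closed oriented $(d-1)$-manifold $Y$, let $r_f(Y)$ be the rank of the matrix $f(A\cup_Y B)$, where $A$ and $B$ may now be disconnected. Let $\mathcal V_k$ be the category of finite-dimensional super vector spaces if $\operatorname{char}k=0$, and the Verlinde category $\mathrm{Ver}_\ell$ if $\operatorname{char}k=\ell>0$. For $\ell=2$ and $\ell=3$, the latter is the category of vector spaces and of super vector spaces respectively.

\begin{theo}\label{th:criterion}
Let $k$ be algebraically closed, and let $f$ be a $k$-valued invariant of closed oriented $d$-manifolds with $f(\emptyset)=1$ and $f(X\sqcup X')=f(X)f(X')$. The following are equivalent.
\begin{enumerate}
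\item[(a)] $f$ is the partition function of a symmetric monoidal functor from the $d$-dimensional cobordism category to $\mathcal V_k$.
\item[(b)] For any $Y_1,\dots,Y_m$ there is a constant $C$ such that, for all $n_1,\dots,n_m\geq 0$,
\[ r_f\big(Y_1^{\sqcup n_1}\sqcup\dots\sqcup Y_m^{\sqcup n_m}\big)\leq C^{\,n_1+\dots+n_m}. \]
\end{enumerate}
\end{theo}

The proof of this criterion assembles known ingredients: the universal construction \cite{BHMV}, an argument of Etingof and Penneys \cite{EP}, and the theorems of Deligne \cite{Deligne} and of Coulembier, Etingof and Ostrik \cite{CEO}. For related results in dimension two and for algebraic structures, see \cite{KOK,Meir}.

These results stop short of a full answer to the question of what field theories can see. The threshold in Theorem~\ref{th:main} depends on the theory, and we do not claim that some fixed exotic pair escapes all theories at once. Nor do we decide whether the \emph{square} of the total Seiberg--Witten invariant is a partition function. The Floer theories in actual use are not contradicted: they retain cohomology classes or twisted coefficients, and Theorem~\ref{th:main} shows that some such extra structure is needed.

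In section~\ref{sec:torus} we study invariants of finite toral rank. In section~\ref{sec:elliptic} we apply this to elliptic surfaces and prove Theorems~\ref{th:main} and \ref{th:numbers}. Section~\ref{sec:criterion} contains the proof of Theorem~\ref{th:criterion}.

\section{Gluing along the three-torus}\label{sec:torus}

\subsection{The state space}

Write points of $T^3=\rr^3/\zz^3$ as $(x,t)$, with $x\in\rr^2/\zz^2$ a column vector and $t\in \rr/\zz$. Let $e_1,e_2,e_3$ be the standard basis of $H_1(T^3)$. For $s\in SL_2(\zz)$ and a row vector $v\in\zz^2$, put
\[ s(x,t)=(sx,t),\qquad u_v(x,t)=(x,t+vx). \]
These diffeomorphisms generate a group $G\cong\zz^2\rtimes SL_2(\zz)$, in which
\begin{equation}\label{eq:conj}
s^{-1}u_vs=u_{vs}.
\end{equation}

\begin{defi}
A \emph{filling} of $T^3$ is a compact connected oriented 4-manifold $A$ with an orientation-preserving diffeomorphism $\varphi\colon T^3\to\partial A$. Fillings of $-T^3$ are defined likewise. For $g\in G$, we denote by $gA$ the filling $(A,\varphi\circ g^{-1})$. We say that $g$ \emph{extends over} $A$ if $gA\cong A$ as fillings, and that $A$ is \emph{symmetric} if every $s\in SL_2(\zz)$ extends over it.
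\end{defi}

Fix an invariant $f$ of finite toral rank $r$. Let $V$ be the vector space spanned by the fillings of $T^3$, modulo the kernel of the pairing $(A,B)\mapsto f(A\cup B)$ with fillings of $-T^3$. Then $\dim V=r$. Since
\begin{equation}\label{eq:move}
gA\cup B\cong A\cup g^{-1}B,
\end{equation}
the action of $G$ on fillings descends to a representation $\rho$ on $V$. For fillings $A$ of $T^3$ and $B$ of $-T^3$, the function
\[ F_{A,B}(v)=f(u_vA\cup B),\qquad v\in\zz^2, \]
is a matrix coefficient of $v\mapsto\rho(u_v)$.

\subsection{Rigidity of shears}

\begin{lemma}\label{lem:unipotent}
If $n^2\geq 2r$, then $\rho(u_{n!\,v})$ is unipotent for every $v\in\zz^2$.
\end{lemma}

\begin{proof}
Extend scalars to an algebraic closure $\bar k$. The commuting operators $\rho(u_v)$ have at most $r$ joint eigencharacters $\chi\colon\zz^2\to\bar k^\times$. By \eqref{eq:conj}, these are permuted by $SL_2(\zz)$.

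Each such $\chi$ is therefore fixed by $\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\j&1\end{smallmatrix}\right)$ for some $j\geq1$. This gives $\chi(1,j)=\chi(1,0)$ and $\chi(j,1)=\chi(0,1)$, so that $\chi^j=1$.

Let $m$ be the exact order of $\chi$. The group $SL_2(\zz)$ acts transitively on the elements of order $m$ in $(\zz/m)^2$. The orbit of $\chi$ thus has
\[ m^2\prod_{\ell\mid m}(1-\ell^{-2})>\frac{6}{\pi^2}m^2>\frac{m^2}{2} \]
elements, the product being over primes. Hence $m^2<2r\leq n^2$, and $m$ divides $n!$.
\end{proof}

\begin{prop}\label{prop:poly}
Let $A$ and $B$ be fillings of $T^3$ and $-T^3$.
\begin{enumerate}
\item If $\operatorname{char}k=0$ and $n^2\geq2r$, then $v\mapsto F_{A,B}(n!\,v)$ is a polynomial function.
\item If $\operatorname{char}k>0$, then $v\mapsto F_{A,B}(n!\,v)$ is constant for all sufficiently large $n$.
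\item If $s\in SL_2(\zz)$ extends over both $A$ and $B$, then $F_{A,B}(vs)=F_{A,B}(v)$.
\end{enumerate}
\end{prop}

\begin{proof}
In characteristic zero, Lemma~\ref{lem:unipotent} gives $\rho(u_{n!\,v})=\exp(v_1L_1+v_2L_2)$ with $L_1,L_2$ commuting and nilpotent. This proves (1).

In characteristic $\ell$, a unipotent operator on $V$ has order dividing $\ell^e$ once $\ell^e\geq r$. Choose $n_0$ with $n_0^2\geq 2r$. Then $\rho(u_{n!\,v})=\mathrm{Id}$ whenever $\ell^e\,n_0!$ divides $n!$. This proves (2).

For (3), use \eqref{eq:conj} and \eqref{eq:move}:
\[ u_{vs}A\cup B=s^{-1}u_vsA\cup B\cong u_v(sA)\cup sB\cong u_vA\cup B.\qedhere \]
\end{proof}

\begin{cor}\label{cor:constant}
Suppose that $A$ and $B$ are symmetric. For all sufficiently large $n$ and all $v\in\zz^2$,
\[ f(u_{n!\,v}A\cup B)=f(A\cup B). \]
In characteristic zero it suffices that $n^2\geq 2r$.
\end{cor}

\begin{proof}
In positive characteristic this is Proposition~\ref{prop:poly}(2). In characteristic zero, $F_{A,B}(n!\,v)$ is a polynomial in $v$, and it is invariant under $SL_2(\zz)$. It is therefore constant on the primitive vectors, which form a single orbit. These include $(i,ij+1)$ for all $i,j$, so there are infinitely many of them on each line $v_1=i\neq0$. Hence the polynomial is constant, and equal to its value at $v=0$.
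\end{proof}

\section{Elliptic surfaces}\label{sec:elliptic}

\subsection{Symmetric fillings}

By a \emph{cusp neighborhood} we mean the total space of an elliptic fibration over a disc $\Delta$ with two nodal fibres whose vanishing cycles meet once. Its monodromy group is $SL_2(\zz)$. If $T$ is a regular fibre, we take its neighborhood $\nu T=T^2\times D_0$ to be the preimage of a small disc $D_0\subset\Delta$. We identify $\partial \nu T$ with $T^3$, using $x$ for the fibre coordinate and $t$ for the coordinate on $\partial D_0$. Replacing $t$ by $-t$ exchanges fillings of $T^3$ and of $-T^3$. This reflection commutes with $SL_2(\zz)$, and we use it without further mention.

The next lemma is standard, see \cite[Section~8.3]{GS}.

\begin{lemma}\label{lem:symmetric}
If a closed connected 4-manifold $X$ contains a cusp neighborhood with regular fibre $T$, then $X\setminus\operatorname{int}\nu T$ is symmetric.
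\end{lemma}

\begin{proof}
Given $s$, choose a loop of regular values in the interior of $\Delta$, based at the centre of $D_0$, with monodromy $s$. There is an isotopy of $\Delta$ that drags the centre around this loop, is supported away from $\partial\Delta$ and from the critical values, and ends with a map equal to the identity on $D_0$. Lift it by a connection to an isotopy of $X$.

The final diffeomorphism preserves each fibre over $D_0$. On $T^2\times D_0$ it is therefore a family, parametrized by a disc, of diffeomorphisms of $T^2$ isotopic to $s$. Its restriction to $\partial \nu T$ is thus isotopic to $s$, and can be made equal to $s$ by a change in a collar.
\end{proof}

Together with Corollary~\ref{cor:constant}, this already gives a general statement. For a fibre sum of any two manifolds along fibres of cusp neighborhoods, an invariant of finite toral rank does not notice a sufficiently divisible shear of the gluing map.

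We shall use two further facts.
\begin{enumerate}
\item[(F1)] Let $E^\circ$ be the complement of a regular fibre in the rational elliptic surface $E(1)$. Every orientation-preserving diffeomorphism of $\partial E^\circ$ extends over $E^\circ$ \cite[Theorem~8.3.11]{GS}.
\item[(F2)] Let $X$ be simply connected with $b^+>1$, and let $T$ be a regular fibre of a cusp neighborhood in $X$. Let $X_{(p)}$ be the result of a logarithmic transformation of multiplicity $p\geq 1$ on $T$, and $T_p$ the class of the multiple fibre, so that $pT_p=[T]$. Then, up to an overall sign,
\[ \SW_{X_{(p)}}=\SW_X\cdot\big(e^{(p-1)T_p}+e^{(p-3)T_p}+\dots+e^{-(p-1)T_p}\big), \]
where $\SW_X=\sum_{\mathfrak s}\SW(X,\mathfrak s)e^{c_1(\mathfrak s)}$ \cite{FS}. Recall that $\SW_{K3}=1$.
\end{enumerate}

\subsection{The manifolds $X_n$}

Fix odd coprime integers $p,q\geq3$. Let $A_p$ be obtained from $E^\circ$ by a logarithmic transformation of multiplicity $p$ on a second regular fibre. We take this fibre inside a cusp neighborhood in $E^\circ$. The removed fibre also lies in a cusp neighborhood of $E(1)$ that misses the second fibre. So $A_p$ is symmetric by Lemma~\ref{lem:symmetric}.

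Regard $A_p$ as a filling of $T^3$ and $A_q$ as a filling of $-T^3$. For $m\geq0$ put
\[ W_m=u_{(m,0)}A_p\cup A_q,\qquad\text{and}\qquad X_n=W_{n!}. \]
For $m=0$ the gluing preserves the fibrations, and $W_0=E(2)_{p,q}$. Let $T_p,T'_q\in H_2(W_m)$ be the classes of the two multiple fibres.

\begin{lemma}\label{lem:homeo}
The manifold $W_m$ is homeomorphic to the $K3$ surface. Its basic classes are the classes $iT_p+jT'_q$ with $i,j$ even, $|i|<p$ and $|j|<q$ when $m>0$. For $m=0$ the basic classes are rational multiples of the fibre class.
\end{lemma}

\begin{proof}
The complement of two regular fibres in $E(1)$ has fundamental group $\zz$, generated by $e_3$, because the vanishing cycles kill $e_1$ and $e_2$. Hence $\pi_1(A_p)=\zz/p$, and $\pi_1(T^3)$ surjects onto it. By van Kampen's theorem, $\pi_1(W_m)$ is a quotient of both $\zz/p$ and $\zz/q$, so it is trivial. The same argument applies if only one logarithmic transformation is performed.

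By (F1), $u_{(m,0)}E^\circ\cup E^\circ$ is diffeomorphic to the $K3$ surface. We obtain $W_m$ from it by logarithmic transformations in two disjoint cusp neighborhoods. Applying (F2) twice gives
\begin{equation}\label{eq:SW}
\SW_{W_m}=\pm\sum_{i,j}e^{iT_p+jT'_q},
\end{equation}
with $i,j$ as in the statement. All coefficients have the same sign, so no cancellation occurs. This describes the basic classes, also for $m=0$, where $pT_p=qT'_q$ is the fibre class.

Basic classes are characteristic, and those in \eqref{eq:SW} are divisible by $2$. So the intersection form is even. Since $\chi=24$ and $\sigma=-16$, Freedman's theorem identifies the homeomorphism type.
\end{proof}

Let $\Lambda_m\subset H_2(W_m)$ be the lattice spanned by the basic classes, and let $\delta_m$ be its index in its saturation $(\Lambda_m\otimes\qq)\cap H_2(W_m)$. The rank of $\Lambda_m$ and the number $\delta_m$ are diffeomorphism invariants determined by $\SW$.

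\begin{lemma}\label{lem:index}
The lattice $\Lambda_0$ has rank one. For $m>0$, the lattice $\Lambda_m$ has rank two, and
\[ \frac{4m}{pq}\leq\delta_m\leq 4m. \]
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:homeo}. Let $m>0$, and let $\iota\colon H_2(T^3)\to H_2(W_m)$ be induced by inclusion. Under Poincar\'e duality, the transpose of $\iota$ is the Mayer--Vietoris map
\[ \partial\colon H_2(W_m)\to H_1(T^3). \]
As $H_1(W_m)=0$, the cokernel of $\partial$ is $H_1(A_p)\oplus H_1(A_q)$, which has order $pq$. Therefore $\iota$ is injective, and the torsion subgroup of its cokernel has order $pq$.

Identify $H_2(T^3)$ with $\bigwedge^2H_1(T^3)$, and put $y=e_1\wedge e_2$ and $z=e_3\wedge e_2$. The fibre of $A_q$ has class $y$. The fibre of $u_{(m,0)}A_p$ has class $(e_1+me_3)\wedge e_2=y+mz$. Orienting the fibres accordingly, we get
\[ qT'_q=\iota(y),\qquad pT_p=\iota(y)+m\,\iota(z). \]
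In particular $T_p$ and $T'_q$ are independent. Since $p,q\geq3$, the classes $2T_p$ and $2T'_q$ are basic, and they form a basis of $\Lambda_m$.

For independent vectors $a,b$ in a lattice, the index of $\langle a,b\rangle$ in its saturation is the divisibility $\dv(a\wedge b)$ in the exterior square. Thus
\[ \delta_m=\dv(2T_p\wedge2T'_q)=\frac{4m}{pq}\,\dv\big(\iota(z)\wedge \iota(y)\big). \]
The sublattice $\langle z,y\rangle$ is primitive in $H_2(T^3)$. So the saturation of its image, modulo that image, embeds in the torsion of the cokernel of $\iota$. The last divisibility therefore divides $pq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The homeomorphism type is given by Lemma~\ref{lem:homeo}. A complex surface with this oriented homotopy type is minimal, since its form is even, and has $c_1^2=0$. By the classification of surfaces it is a $K3$ surface or an elliptic surface. In either case its basic classes span a lattice of rank at most one, by (F2) and the classification of simply connected elliptic surfaces \cite[Chapter~3]{GS}. By Lemma~\ref{lem:index}, $X_n$ is not such a surface, and $\SW$ distinguishes it from $E(2)_{p,q}$.

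For $n\geq pq$, Lemma~\ref{lem:index} gives
\[ \delta_{(n+1)!}\geq\frac{4(n+1)!}{pq}>4\,n!\geq\delta_{n!}. \]
So $\SW$ distinguishes the $X_n$ from one another. This proves (1) and (2). Assertion (3) is Corollary~\ref{cor:constant}, applied to $A_p$, $A_q$ and $v=(1,0)$.
\end{proof}

\begin{remark}
By \eqref{eq:SW}, all the $W_m$ have total Seiberg--Witten invariant $\pm pq$. They differ in the position of the basic classes in the integral lattice. This position is governed by the greatest common divisor of the entries of $v$, which is neither a polynomial nor a periodic function of $v$. Floer homology with twisted coefficients records it because it is not finite-dimensional over the ground field.
\end{remark}

\subsection{The sign obstruction}

\begin{proof}[Proof of Theorem~\ref{th:numbers}]
Let $S$ be the filling $T^2\times D^2$ of $T^3$ in which $e_1$ bounds a disc, and let $S'$ be the analogous filling of $-T^3$. Let $K^\circ$ be the complement of a regular fibre in an elliptic $K3$ surface, viewed as a filling of $-T^3$. In $u_{(j,0)}S$, the curve that bounds a disc is $e_1+je_3$. Hence, for $j\geq1$,
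\[ u_{(j,0)}S\cup K^\circ\cong E(2)_j,\qquad u_{(j,0)}S\cup S'\cong S^1\times L(j,1). \]
In the second identity the orientation is immaterial, as reflection of $S^1$ reverses it.

The element $-1\in SL_2(\zz)$ extends over $K^\circ$ by Lemma~\ref{lem:symmetric}. It extends over $S$ and $S'$ by reflecting both the disc and the $e_2$-circle. Take $N=n!$ with $n^2\geq2r$. By Proposition~\ref{prop:poly}, the functions
\[ P(m)=F_{S,K^\circ}(Nm,0),\qquad Q(m)=F_{S,S'}(Nm,0) \]
are even polynomials on $\zz$. This is the first assertion.

An even polynomial is either constant or grows at least quadratically. So neither $|P(m)|$ nor $|Q(m)|$ equals a nonzero multiple of $m$ for all $m\geq 1$.

By (F2), each of the three quantities in (1) equals $j$ on $E(2)_j$, which proves (1). For (2), the superdimension of $Z(Y)$ is $Z(S^1\times Y)$. On the other hand, the Euler characteristics of $HSI(L(j,1))$ and of $\widehat{HF}(L(j,1))$ are $\pm j$, see \cite{MW,OS}.
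\end{proof}

\section{Which invariants come from field theories}\label{sec:criterion}

We prove Theorem~\ref{th:criterion}. Suppose first that $f$ is the partition function of $Z$. Then $r_f(Y)\leq\dim\Hom(\mathbf 1,Z(Y))$. This is at most the total dimension of $Z(Y)$ in characteristic zero, and at most its Frobenius--Perron dimension in $\mathrm{Ver}_\ell$. Both are multiplicative, so (a) implies (b). From now on we assume (b).

\subsection{The universal construction}

Linearize the cobordism category over $k$. For an endomorphism $\xi$, let $\tr\xi\in k$ be the value of $f$ on its closure. Call $\xi\colon Y\to Y'$ \emph{negligible} if $\tr(\eta\xi)=0$ for all $\eta\colon Y'\to Y$. Negligible morphisms form a tensor ideal. Divide by this ideal, and then adjoin finite direct sums and images of idempotents.

The result is a rigid symmetric monoidal category $\mathcal C$ whose trace pairings are nondegenerate. By multiplicativity, a closed manifold $X$ becomes the scalar $f(X)$, so $\End(\mathbf 1)=k$. By construction,
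\[ \dim\Hom_{\mathcal C}(Y,Y')=r_f(-Y\sqcup Y'). \]

Every object $M$ of $\mathcal C$ is a summand of some $Y_1\oplus\dots\oplus Y_m$. Apply (b) to the manifolds $\pm Y_i$ and expand the tensor powers. We obtain
\begin{equation}\label{eq:growth}
\dim\End(M^{\otimes n})\leq (mC)^{2n}.
\end{equation}

\subsection{Semisimplicity and the fibre functor}

The argument for the following lemma is due to Etingof and Penneys \cite{EP}.

\begin{lemma}\label{lem:nilpotent}
Every nilpotent endomorphism in $\mathcal C$ has trace zero.
\end{lemma}

\begin{proof}
Suppose that $\zeta\in\End(M)$ is nilpotent with $\tr\zeta\neq0$. Replace $\zeta$ by its highest power of nonzero trace. Then $\tr\zeta^j=0$ for all $j\geq2$.

For a permutation $\sigma\in S_n$ acting on $M^{\otimes n}$, the trace of $\sigma\circ\zeta^{\otimes n}$ is the product of the numbers $\tr\zeta^{j}$, where $j$ runs over the cycle lengths of $\sigma$. Therefore
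\[ \tr\big(\tau^{-1}\sigma\circ\zeta^{\otimes n}\big)=
\begin{cases}(\tr\zeta)^n&\text{if }\sigma=\tau,\\0&\text{otherwise.}\end{cases} \]
The $n!$ endomorphisms $\sigma\circ\zeta^{\otimes n}$ are thus linearly independent. This contradicts \eqref{eq:growth} for large $n$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:criterion}]
If $\xi$ lies in the radical of the finite-dimensional algebra $\End(M)$, then $\eta\xi$ is nilpotent for every $\eta$. By Lemma~\ref{lem:nilpotent} and nondegeneracy, $\xi=0$. So all endomorphism algebras in $\mathcal C$ are semisimple.

It follows that indecomposable objects have endomorphism algebra $k$. There is no nonzero morphism between two non-isomorphic ones, since it would lie in the radical of the endomorphism algebra of their sum. Hence $\mathcal C$ is a semisimple symmetric tensor category. It has \emph{moderate growth}: the length of $M^{\otimes n}$ is at most $\dim\End(M^{\otimes n})$, which is exponentially bounded by \eqref{eq:growth}.

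A semisimple symmetric tensor category of moderate growth over an algebraically closed field admits a $k$-linear symmetric monoidal functor to $\mathcal V_k$. In characteristic zero this is Deligne's theorem \cite{Deligne}; see \cite{Coulembier} for the passage to categories that are not finitely generated. In positive characteristic it follows from \cite[Theorem~1.1]{CEO}, since semisimple categories are Frobenius exact.

Compose this functor with the canonical functor from the cobordism category to $\mathcal C$. The composite sends a closed manifold $X$ to $f(X)$, which proves (a).
\end{proof}

\end{document}
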